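\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\dq}{\mathfrak d(z)}
\newcommand{\eps}{\epsilon}
\newcommand{\Sm}{\mathfrak S_\mu}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A comparison principle and Heine--Stieltjes polynomials]
{On a comparison principle for potentials and the zeros of higher
Heine--Stieltjes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher Lam\'e operator, root-counting measure, Cauchy transform,
comparison principle}
\subjclass[2020]{30C15; 31A05, 34M03}

\begin{abstract}
Let $\dq=\sum_{j=1}^kQ_j(z)\frac{d^j}{dz^j}$ be a non-degenerate higher
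Lam\'e operator. T.~Holst and B.~Shapiro proved that whenever a sequence of
its normalized Van Vleck polynomials tends to a limit $\widetilde V$, the
zeros of the associated Stieltjes polynomials have a limiting distribution,
whose Cauchy transform is a $k$-th root of $\widetilde V/Q_k$. We give a short
self-contained proof. The hard step, the uniqueness of the limit, is reduced
to one integration by parts, which shows that every compactly supported
probability measure is determined by the modulus of its Cauchy transform. No
information about the support is needed. The same inequality also recovers the
description of the support as a curvilinear forest.
\end{abstract}

\maketitle

\section{Introduction}

The classical problem of Heine and Stieltjes concerns the equation
$$Q_2(z)S''(z)+Q_1(z)S'(z)+V(z)S(z)=0$$
with given polynomials $Q_2,Q_1$, where $\deg Q_1<\deg Q_2$. One looks for
polynomials $V$ for which it has a polynomial solution $S$ of prescribed
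degree. B.~Shapiro \cite{Sh} extended this problem to operators
$$\dq=\sum_{j=1}^kQ_j(z)\frac{d^j}{dz^j}$$
of any order with polynomial coefficients. Such an operator is a
{\it non-degenerate higher Lam\'e operator} if, for some integer $r\ge0$, one
has $\deg Q_j\le j+r$ for all $j$ and $\deg Q_k=k+r$. As in \cite{Sh}, the
operator is normalized so that $Q_k$ is monic. If polynomials $V$ and
$S\not\equiv0$ satisfy
\begin{equation}\label{eq:ode}
\dq S(z)+V(z)S(z)=0,\qquad \deg V\le r,
\end{equation}
then $V$ is a {\it Van Vleck polynomial} and $S$ is a {\it Stieltjes
polynomial}. The monic multiple of $V$ is called a {\it normalized} Van Vleck
polynomial.

\begin{definition}
The {\it root-counting measure} of a polynomial with zeros $z_1,\dots,z_n$,
listed with multiplicity, is $\frac1n\sum_i\delta_{z_i}$. The {\it logarithmic
potential} and the {\it Cauchy transform} of a compactly supported probability
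measure $\mu$ are
$$u_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta),\qquad
\C_\mu(z)=\int\frac{d\mu(\zeta)}{z-\zeta}.$$
\end{definition}

Our subject is the main theorem of T.~Holst and B.~Shapiro. It extends results
of T.~Bergkvist and H.~Rullg\aa rd \cite{BR} for $r=0$, and of
A.~Mart\'inez-Finkelshtein and E.~Saff \cite{MFS} for the real second order
equation of Stieltjes. Below, ``a.e.''\ refers to planar Lebesgue measure
$dA$, and $n$ tends to infinity through any infinite set of positive integers.

\begin{theorem}[{\cite[Theorem 3]{HS}}]\label{th:main}
Let $\dq$ be a non-degenerate higher Lam\'e operator of order $k$, and let
$(V_n,S_n)$ be solutions of \eqref{eq:ode} with $\deg S_n=n$. Suppose that the
normalized Van Vleck polynomials $\widetilde V_n$ tend to a polynomial
$\widetilde V$. Then the root-counting measures $\mu_n$ of $S_n$ converge
weakly to a compactly supported probability measure $\mu$, and
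\begin{equation}\label{eq:pow}
\C_\mu^k=\frac{\widetilde V}{Q_k}\qquad\text{a.e. in }\bC.
\end{equation}
\end{theorem}

It is accompanied by a description of the limit.

\begin{theorem}[{\cite[Theorem 4]{HS}}]\label{th:forest}
Let $R=V/Q$, where $V,Q$ are monic and $\deg Q-\deg V=k\ge2$.
\begin{itemize}
\item[(a)] At most one compactly supported probability measure $\mu$ satisfies
$\C_\mu^k=R$ a.e.
\item[(b)] The support of such a measure is a finite curvilinear forest. Its
leaves and isolated points are zeros or poles of $R$, and its edges are
straight in the local canonical coordinate $w=\int R^{1/k}dz$.
\end{itemize}
\end{theorem}

The difficulty in Theorem~\ref{th:main} lies in the uniqueness statement (a).
The proof in \cite{HS} follows the plan of \cite{BR} and is the only one we
know for general $k$ and $r$. It first finds the local structure of the
support. It then studies the gradient flow of $u_\mu$, completes the support
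to a tree by exceptional trajectories, maps the complement of this tree
conformally, and compares two potentials along rays in the image. For $k=2$,
limits of zeros are also studied in \cite{MFR} by means of quadratic
differentials. We replace all of this geometry by the following fact.

\begin{proposition}\label{pr:modulus}
Let $\mu,\nu$ be compactly supported probability measures on $\bC$. If
$|\C_\nu|\le|\C_\mu|$ a.e., then $u_\mu\le u_\nu$. In particular, if
$|\C_\mu|=|\C_\nu|$ a.e., then $\mu=\nu$.
\end{proposition}

\begin{remark}
This is a uniqueness statement for the eikonal equation $|\nabla u|=F$. The
idea that a one-sided bound on second derivatives singles out one a.e.\
solution of a convex Hamilton--Jacobi equation goes back to A.~Douglis and
S.~N.~Kruzhkov. P.-L.~Lions \cite{Li} has a version with a one-sided bound on
the Laplacian. For related results on recovering a function from its slope,
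see \cite{DS}. We have not seen this idea applied to Cauchy transforms, and we
use none of these results.
\end{remark}

\begin{remark}
Proposition~\ref{pr:modulus} and Theorem~\ref{th:forest} are proved in
\S\ref{sec:measure}, and Theorem~\ref{th:main} in \S\ref{sec:main}. The whole
proof of Theorem~\ref{th:main} consists of \S\ref{ss:unique} and
\S\ref{sec:main}. We assume only textbook facts on subharmonic functions, weak
derivatives and linear differential equations, and the Gauss--Lucas theorem.
\end{remark}

\section{On probability measures whose Cauchy transform has a given
modulus}\label{sec:measure}

Recall that $u_\mu$ is subharmonic, lies in $W^{1,1}_{loc}$, and satisfies
$$2\frac{\partial u_\mu}{\partial z}=\C_\mu,\qquad \Delta u_\mu=2\pi\mu,\qquad
u_\mu(z)=\log|z|+o(1)\quad(z\to\infty).$$
In particular $|\nabla u_\mu|=|\C_\mu|$ a.e. Recall also that the
mollifications of a subharmonic function are subharmonic and converge to it at
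every point.

\subsection{Uniqueness}\label{ss:unique}

\begin{lemma}[Comparison principle]\label{lm:comp}
Let $v,f$ be locally bounded subharmonic functions in a domain $\Omega$.
Suppose that $E=\{v>f\}$ lies in a compact subset of $\Omega$, and that
$|\nabla f|\le|\nabla v|$ a.e.\ on $E$. Then $v\le f$ in $\Omega$.
\end{lemma}

\begin{proof}
It is standard that $v,f\in W^{1,2}_{loc}$. (Locally we may assume $v\ge0$.
Its mollifications satisfy $2|\nabla v_\delta|^2\le\Delta(v_\delta^2)$, and
integration against a cutoff function bounds $\nabla v_\delta$ in
$L^2_{loc}$.) Hence $\phi=\max(v-f,0)$ is a compactly supported function in
$W^{1,2}$, whose gradient is $\nabla v-\nabla f$ on $E$ and $0$ elsewhere.

On $E$ the hypothesis reads $|\nabla v-\nabla\phi|^2\le|\nabla v|^2$.
Expanding and integrating, we get
$$\int|\nabla\phi|^2\,dA\;\le\;2\int\nabla v\cdot\nabla\phi\,dA\;\le\;0 .$$
The last inequality holds because $\Delta v\ge0$ and $\phi$ is the
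$W^{1,2}$-limit of its mollifications, which are nonnegative test functions.
Thus $\phi=0$ a.e. So $v\le f$ a.e., and by mollification everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:modulus}]
For $\eps>0$ put $v=e^{u_\mu}$ and $f=e^{u_\nu+\eps}$. These functions are
subharmonic and locally bounded. The set $E=\{v>f\}$ is bounded, since
$u_\mu-u_\nu\to0$ at infinity. The potentials are locally bounded above, so
the chain rule applies and gives
$$|\nabla f|=f\,|\C_\nu|\le v\,|\C_\mu|=|\nabla v|\qquad\text{a.e. on }E.$$
By Lemma~\ref{lm:comp}, $u_\mu\le u_\nu+\eps$. Now let $\eps\to0$. If
$|\C_\mu|=|\C_\nu|$ a.e., then $u_\mu=u_\nu$ by symmetry, and taking
Laplacians gives $\mu=\nu$.
\end{proof}

Since $\C_\mu^k=R$ implies $|\C_\mu|=|R|^{1/k}$, this proves
Theorem~\ref{th:forest}(a).

\subsection{The support}\label{ss:support}

This subsection proves Theorem~\ref{th:forest}(b) and is not used in
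\S\ref{sec:main}. Let $G$ be the set of $k$-th roots of unity. The next
statement is a special case of \cite[Corollary~1]{BR}. We deduce it from
Lemma~\ref{lm:comp} by comparison with a cone.

\begin{lemma}\label{lm:convex}
Let $v\in W^{1,1}_{loc}$ be subharmonic in a convex domain $U$, with
$2\,\partial v/\partial w\in G$ a.e. Then
$v(w)=\max_{a\in B}\,(c_a+\Re(aw))$ for some nonempty $B\subset G$ and real
constants $c_a$.
\end{lemma}

\begin{proof}
Put $h(w)=\max_{a\in G}\Re(aw)$. The derivative of $v$ along a vector $e$ is
at most $h(e)$ a.e. Mollifying and integrating along segments, we get
\begin{equation}\label{eq:lip}
v(q)-v(w)\le h(q-w)\le|q-w|,\qquad q,w\in U.
\end{equation}
In particular, $v$ is continuous. Take a closed disc $|w-p|\le\rho$ in $U$,
and let $q$ maximize $v$ on its boundary. For $\eps>0$ the cone
$f(w)=v(q)-\rho+|w-p|+\eps$ exceeds $v$ near that boundary, and
$|\nabla f|=1=|\nabla v|$ a.e. Lemma~\ref{lm:comp} gives $v(p)\le f(p)$,
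whence $v(q)\ge v(p)+\rho$.

By \eqref{eq:lip}, $a(q-p)=\rho$ for some $a\in G$. All other $b\in G$ have
$\Re(b(q-p))<\rho$, so $h(q-w)=\Re(a(q-w))$ for $w$ near $p$. For such $w$,
$$v(w)\ge v(q)-h(q-w)\ge v(p)+\Re(a(w-p)).$$
Thus $v$ has a local supporting affine function at each point. It follows that
$v$ is convex. Indeed, otherwise $v$ minus its chord would have a positive
maximum on some segment, and no local supporting line could exist at the first
point where this maximum is attained. So the supporting functions just found
are global. There is at most one for each $a\in G$, and $v$ is their maximum.
\end{proof}

Now let $\C_\mu^k=R$ a.e. Write $u=u_\mu$, and let $\Sm$ be the support of
$\mu$. In any canonical coordinate $w$ we have
$2\,\partial u/\partial w\in G$ a.e. As in \cite{HS}, we apply
Lemma~\ref{lm:convex} on convex pieces of the $w$-plane.

\begin{lemma}\label{lm:local}
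Let $m$ be the order of $R$ at $p\in\bC$, negative at a pole. Then $m\ge-k$.
If $m=-k$, then $p$ is isolated in $\Sm$ and $u(p)=-\infty$. If $m>-k$, put
$\alpha=1+m/k$. Then there is a holomorphic coordinate $\xi=\rho e^{i\theta}$
centered at $p$ such that $\xi^\alpha$ is a canonical coordinate and, near
$p$,
\begin{equation}\label{eq:polar}
u=u(p)+\rho^\alpha g(\theta).
\end{equation}
Here $u(p)$ is finite, $g$ is $2\pi$-periodic, and $g$ is locally the maximum
of finitely many functions $\cos(\alpha\theta+\beta)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_{|z-p|<\rho}|\C_\mu|\,dA\le2\pi\rho$. Since
$|\C_\mu|$ is comparable to $|z-p|^{m/k}$ near $p$, we get $m\ge-k$.

Let $m=-k$. Then $R^{1/k}=c/(z-p)+H'(z)$ near $p$, with $c\ne0$ and $H$
holomorphic. Put $\xi=(z-p)e^{H/c}=e^t$, so that $w=ct$ is canonical. By
Lemma~\ref{lm:convex}, $u$ is a finite maximum of affine functions in a
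half-plane $\Re t<t_0$. Being convex and $2\pi i$-periodic, it depends only on
$\Re t$. Hence $u=\pm|c|\log|\xi|+\mathrm{const}$ near $p$. The sign is $+$
because $u$ is bounded above there. So $p$ is an isolated atom of $\mu$.

Let $m>-k$. Termwise integration of $R^{1/k}$ gives $w=(z-p)^\alpha H(z)$,
with $H$ holomorphic and $H(p)\ne0$. Put $\xi=(z-p)H^{1/\alpha}$. Cover a
small punctured $\xi$-disc by finitely many open sectors, so narrow that
$w=\xi^\alpha$ maps each of them bijectively onto a convex sector.
Lemma~\ref{lm:convex} applies in each one, and for small $|w|$ only the terms
with the largest constant $c_a$ matter. That constant is the limit of $u$ at
$p$ within the sector. It is therefore the same for overlapping sectors, hence
for all of them, and by mollification it equals $u(p)$. This is
\eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:forest}(b)]
Two distinct functions $\cos(\alpha\theta+\beta)$ agree only at isolated
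points, where their derivatives are opposite and nonzero. Hence $g$ has
finitely many corners modulo $2\pi$, {\it each corner is a strict local
minimum}, and near any other point $g$ is a single cosine.

The potential \eqref{eq:polar} is not differentiable on the rays through the
corners and is harmonic off them. (If there are no corners, the singularity at
$p$ is removable.) So near each of its points, $\Sm$ is either an isolated
pole of $R$ or a finite star of arcs that are straight in $w$. By compactness,
$\Sm$ is a finite graph with such arcs as edges.

If $p$ is neither a zero nor a pole of $R$, then Lemma~\ref{lm:convex} applies
in a full $w$-disc. So $u=u(p)+\max_{a\in B}\Re(aw)$ near $p$, for some
$B\subset G$. Each $a\in B$ is the sole maximizer in the direction $\bar a$.
There are thus no rays if $|B|=1$ and at least two otherwise, and $p$ is not a
leaf.

Finally, if $\Sm$ contained a cycle, then $\bC\setminus\Sm$ would have a
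bounded component $D$. Let the upper semicontinuous function $u$ attain its
maximum over $\overline D$ at $p$. Then $u(p)>-\infty$, so \eqref{eq:polar}
holds. Near $p$, the set $D$ contains either a full disc or a sector between
consecutive rays. The maximum of $g$ over the corresponding closed range of
angles is not attained at a corner. It is therefore a local maximum of a
cosine, and equals $1$. Along this direction $u=u(p)+\rho^\alpha>u(p)$ in $D$,
a contradiction.
\end{proof}

\section{Proving Theorem~\ref{th:main}}\label{sec:main}

As in \cite{BR,HS}, we confine the zeros to a disc and then identify all
subsequential limits. The first lemma is known, see \cite{Sh}. Its proof, by
looking at an outermost zero, follows an idea of \cite{BR}.

\begin{lemma}\label{lm:bounded}
The zeros of all Stieltjes polynomials of $\dq$ of sufficiently large degree
lie in one disc.
\end{lemma}

\begin{proof}
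If all zeros of a polynomial $P$ lie in the disc $|\zeta|\le|z|$, then
\begin{equation}\label{eq:turan}
|zP'(z)|\ge\tfrac12\deg P\cdot|P(z)|.
\end{equation}
This observation of Tur\'an \cite{Tu} is trivial when $P(z)=0$. Otherwise it
follows by summing $\Re\frac{z}{z-\zeta}\ge\frac12$ over the zeros $\zeta$.

By non-degeneracy there are $\rho,K\ge1$ such that, for $|z|\ge\rho$, we have
$Q_k(z)\ne0$ and $|Q_j(z)|\le K|z|^{j-k}|Q_k(z)|$ for all $j$. Let $S$ be a
Stieltjes polynomial of degree $n>4kK$, let $z$ be a zero of $S$ of largest
modulus, and suppose $|z|\ge\rho$. Put $b_j=|z^jS^{(j)}(z)|$.

By the Gauss--Lucas theorem, \eqref{eq:turan} applies to each $S^{(j)}$ with
$j<k$, and gives $b_{j+1}\ge\frac n4b_j$. Hence $b_j\le\frac4nb_k$ for $j<k$.
Since $S(z)=0$, equation \eqref{eq:ode} yields
$$b_k\le K\sum_{j=1}^{k-1}b_j\le\frac{4kK}{n}\,b_k .$$
So $b_k=0$, and then $b_0=\dots=b_{k-1}=0$. As $z$ is a nonsingular point of
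\eqref{eq:ode}, this forces $S\equiv0$, a contradiction.
\end{proof}

The second lemma does not involve the differential equation. Its case $j=1$ is
standard. Versions for eigenpolynomials appear in \cite{BR,HS,BBS}. We argue
directly from the classical formula for $P^{(j)}/P$ as a symmetric function.

\begin{lemma}\label{lm:powers}
Let $P_n$ be polynomials of degree $n$ with zeros in a fixed disc, whose
root-counting measures $\mu_n$ converge weakly to $\mu$. Then, along a
subsequence,
$$\frac{P_n^{(j)}}{n^jP_n}\to\C_\mu^{\,j}\quad\text{a.e.},\qquad
j=1,\dots,k.$$
\end{lemma}

\begin{proof}
The kernel $1/z$ differs from the bounded continuous kernel
$\bar z/\max(|z|,\eps)^2$ by at most $2\pi\eps$ in $L^1(\bC)$. The
convolutions of the latter with $\mu_n$ converge pointwise and boundedly to
its convolution with $\mu$. Hence $\C_{\mu_n}\to\C_\mu$ in $L^1_{loc}$. By
Fubini's theorem, the functions
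$$M_n(z)=\int|z-\zeta|^{-3/2}\,d\mu_n(\zeta)$$
are bounded in $L^1_{loc}$. So we can pass to a subsequence along which
$\C_{\mu_n}\to\C_\mu$ and $n^{-1/k}M_n\to0$ a.e.

Let $z_1,\dots,z_n$ be the zeros of $P_n$, and put $x_i=\frac1{n(z-z_i)}$.
Then
$$\sum|x_i|\le M_n^{2/3},\qquad
\sum|x_i|^2\le\Big(\sum|x_i|^{3/2}\Big)^{4/3}=n^{-2/3}M_n^{4/3},$$
the first bound being H\"older's inequality. Now $\C_{\mu_n}^{\,j}$ is the sum
of $x_{i_1}\cdots x_{i_j}$ over all $j$-tuples of indices. By the product
rule, $P_n^{(j)}/(n^jP_n)$ is the same sum over the tuples of distinct
indices. Every other tuple has equal indices in one of $\binom j2$ pairs of
places. Thus, for $2\le j\le k$,
$$\left|\C_{\mu_n}^{\,j}-\frac{P_n^{(j)}}{n^jP_n}\right|
\le\binom j2\Big(\sum|x_i|^2\Big)\Big(\sum|x_i|\Big)^{j-2}
\le\binom j2\Big(\frac{M_n^{\,j}}{n}\Big)^{2/3},$$
and the right-hand side tends to $0$ a.e.
\end{proof}

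\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $q_j$ be the coefficient of $z^{j+r}$ in $Q_j$, so that $q_k=1$. The
coefficient of $z^{n+r}$ in \eqref{eq:ode} shows that, for large $n$,
$$V_n=-\lambda_n\widetilde V_n,\qquad
\lambda_n=\sum_{j=1}^kq_j\,n(n-1)\cdots(n-j+1)=n^k+O(n^{k-1}).$$
Dividing \eqref{eq:ode} by $n^kS_n$, we obtain
\begin{equation}\label{eq:scaled}
\sum_{j=1}^k\frac{Q_j}{n^{k-j}}\cdot\frac{S_n^{(j)}}{n^jS_n}
=\frac{\lambda_n}{n^k}\,\widetilde V_n .
\end{equation}
By Lemma~\ref{lm:bounded}, every subsequence of $\{\mu_n\}$ has a further
subsequence converging weakly to a compactly supported probability measure
$\mu$. Lemma~\ref{lm:powers} lets us pass to the limit in \eqref{eq:scaled},
which gives $Q_k\C_\mu^k=\widetilde V$ a.e. Thus every such limit satisfies
\eqref{eq:pow}, and in particular $|\C_\mu|=|\widetilde V/Q_k|^{1/k}$ a.e. By
Proposition~\ref{pr:modulus} all these limits coincide. Therefore the whole
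sequence converges.
\end{proof}

\section{Final remarks}

\noindent{\bf I.} Positivity enters the uniqueness proof through the
inequality $\Delta v\ge0$, and the statement fails for complex measures.
Indeed, cut the plane along any smooth simple arc from $-1$ to $1$. The branch
of $(z^2-1)^{-1/2}$ that behaves like $1/z$ at infinity is the Cauchy
transform of a complex measure of mass one on this arc. All these transforms
have the same square.

\medskip\noindent{\bf II.} The proof of Theorem~\ref{th:main} makes no case
distinctions. Multiple zeros of $Q_k$, common zeros of $Q_k$ and
$\widetilde V$, and atoms of the limit are all covered, because $e^{u_\mu}$ is
locally bounded for every $\mu$.

\medskip\noindent{\bf III.} Proposition~\ref{pr:modulus} applies to
\eqref{eq:pow} because all branches of this equation have the same modulus.
This is no longer so for the general algebraic equations arising in
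\cite{BBS,BS}, and the argument above does not decide uniqueness for them.

\end{document}
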